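\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\vis}{\operatorname{vis}}
\newcommand{\Fav}{\operatorname{Fav}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Optimal visibility exponents for self-similar one-sets in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simon and Solomyak showed that an unrectifiable self-similar one-set has visibility zero from every point. For the four-corner Cantor set, Bond, {\L}aba and Zahl bounded the visibility of the $n$-th generation by a negative power of $\log n$. We prove the bound $n^{-1+\epsilon}$, in which the exponent $1$ is optimal, for self-similar one-sets whose similitudes have a common linear part. If the linear part contains an irrational rotation, the bound holds from every vantage point. For the four-corner set, and for all sets with no rotation and rational translations, it holds from every point that is not on a line meeting the set in a direction of exact overlap.
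\end{abstract}

\section{Introduction}

Let $P_a(x)=(x-a)/|x-a|$ be the radial projection from a point $a\in\RR^2$. As in \cite{BLZ}, we call
\[
\vis(a;S):=\frac1{2\pi}|P_a(S)|
\]
the \textbf{visibility} of $S$ from the \textbf{vantage point} $a$.

By a theorem of Marstrand \cite{Marstrand}, a purely unrectifiable set of finite length has visibility zero from all points outside a set of dimension at most $1$. Simon and Solomyak \cite{SS} proved that for self-similar sets there are no exceptional points. We ask how fast the visibility from a given point decays along the stages of the construction.

\begin{definition}
A \textbf{homogeneous self-similar one-set} is a compact set $\J=\bigcup_{i=1}^LT_i(\J)$, not contained in a line, where the maps
\[
T_i(x)=L^{-1}\mathcal Ox+z_i
\]
satisfy the Open Set Condition and $\mathcal O$ is the rotation by an angle $\omega$.
\end{definition}

Such a set is purely unrectifiable and has positive finite length \cite{Hutchinson,Mattila82}. We rescale so that each $T_i$ maps the closed unit disc $\DD$ into itself. For a word $w\in W_n:=\{1,\dots,L\}^n$, put $T_w=T_{w_1}\circ\dots\circ T_{w_n}$ and $z_w=T_w(0)$. The $n$-th generation is
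\[
\J_n=\bigcup_{w\in W_n}T_w(\DD).
\]
The main example is the four-corner set $\mathcal K$, for which $L=4$, $\omega=0$ and, before rescaling, $z_i\in\{0,3/4\}^2$.

Let $\pi_\theta(x,y)=x\cos\theta+y\sin\theta$. The \textbf{Favard length} $\Fav(S)$ is the average of $|\pi_\theta(S)|$ over $\theta$. For $\omega=0$, Bond, {\L}aba and Zahl \cite{BLZ} proved that
\[
\vis(a;\J_n)\le C\sqrt{\Fav(\J_{c\log n})}\qquad(a\notin\J).
\]
Nazarov, Peres and Volberg \cite{NPV} showed that $\Fav(\mathcal K_n)\le C_\epsilon n^{-1/6+\epsilon}$, so this gives $\vis(a;\mathcal K_n)\le C(\log n)^{-p}$ for every $p<1/12$. Favard length bounds for other self-similar sets are in \cite{BLV,BV,Eroglu,Marshall}, and nonlinear versions are studied in \cite{LMT}. In the other direction, $\Fav(\J_n)\ge c/n$ by \cite{Mattila90}, and $\Fav(\mathcal K_n)\ge c(\log n)/n$ by \cite{BaV}. The rate $1/n$ is attained by random Cantor sets \cite{PS,CSS}. Nearly sharp projection bounds for certain deterministic sets are given in \cite{JMMR}.

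The energy argument of \cite{Mattila90} also shows that, for every $\epsilon>0$ and almost every $a$,
\begin{equation}\label{lower}
\vis(a;\J_n)\ge n^{-1-\epsilon}\quad\text{for all large }n
\end{equation}
(see Section \ref{sec-lower}). We prove upper bounds with the same exponent at individual vantage points.

\subsection{Upper bounds for sets with rotations}

\begin{theorem}\label{thm-rot}
Let $\J$ be a homogeneous self-similar one-set with $\omega/\pi$ irrational. For every $a\notin\J$ and every $\epsilon>0$,
\[
\vis(a;\J_n)\le Cn^{-1+\epsilon}.
\]
The constant may be chosen uniformly for $a$ in a compact set disjoint from $\J$.
\end{theorem}

No Diophantine condition is imposed on $\omega$ or on the translations.

\subsection{Upper bounds for sets without rotations}

If $\omega/\pi$ is rational, an iterate of the system has $\omega=0$, which is the setting of \cite{BLZ}. Some lines now meet $\J$ in sets of positive dimension. Put
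\[
\Sigma_k(\theta)=\max_{u\in\RR}\#\{w\in W_k:\ |\pi_\theta z_w-u|\le 6L^{-k}\}.
\]
We call $\theta$ \textbf{light} if $\Sigma_k(\theta)=L^{o(k)}$ as $k\to\infty$, and \textbf{resonant} otherwise.

\begin{theorem}\label{thm-hom}
Let $\J$ be a homogeneous self-similar one-set with $\omega=0$, and let $\epsilon>0$. There is a closed set $\mathcal Z_\epsilon$ of resonant angles with the following property. For every $a\notin\J$ and every compact set of angles $\Gamma$ such that $\Gamma+\pi/2$ is disjoint from $\mathcal Z_\epsilon$,
\[
|P_a(\J_n)\cap\Gamma|\le Cn^{-1+\epsilon}.
\]
In particular, $\vis(a;\J_n)\le Cn^{-1+\epsilon}$ if all angles in $P_a(\J)+\pi/2$ are light.
\end{theorem}

For rational translations the last condition can be made explicit. A \textbf{direction of exact overlap} is the direction of a vector $z_w-z_{w'}$, where $w\ne w'$ have the same length.

\begin{corollary}\label{cor-rat}
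Suppose that $\omega=0$ and $z_i\in\mathbb Q^2$ for all $i$. If no line through $a$ in a direction of exact overlap meets $\J$, then for every $\epsilon>0$
\[
\vis(a;\J_n)\le Cn^{-1+\epsilon}.
\]
The excluded points form a countable union of closed sets of area zero. For $\mathcal K\subset[0,1]^2$, the hypothesis holds at $a=(x,y)$ whenever $px+qy$ is normal in base $4$ for all integer pairs $(p,q)\ne(0,0)$.
\end{corollary}

By \eqref{lower}, the exponent $1$ is optimal in all three results. We do not prove the lower bound at every point. When $\omega=0$, we also do not determine the contribution of directions close to $\mathcal Z_\epsilon$. So the exponent for the whole field of vision remains open at points such as $a=(-1,0)$ for $\mathcal K$, which lies on the line through the bottom row.

\subsection{Methods}

A radial projection is nearly linear on small pieces of $\J$. This is used in \cite{SS,BLZ,HS}, and it reduces our problem to averaging $|\pi_\theta\J_N|$ over the directions in which $a$ sees $\J$. The natural measure on these directions is singular, so a bound on the Favard length cannot simply be substituted. We need to know which $\theta$ are bad.

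Section \ref{sec-pairs} shows that, outside a negligible set, $|\pi_\theta\J_N|$ is controlled by a quantity that depends only on the first $O(\log N)$ generations. This quantity measures how far the projected pieces are from forming a tiling. Section \ref{sec-tiling} gives a nearly optimal bound on the measure of the directions where it is small. The two results are combined in Section \ref{sec-upper}.

The passage from tall stacks to small projections by the maximal theorem is due to \cite{NPV}. The connection between large projections and tilings goes back to \cite{Kenyon,LW}. Lemma \ref{lem-fourier} uses the Erd\H{o}s--Kahane argument, in the large deviation form of \cite{Kaufman,Tsujii}. The one deep external input is Shmerkin's theorem on $L^q$ dimensions \cite{Shmerkin}, which we use only to bound $\Sigma_k$. The new ingredients are Proposition \ref{prop-pairs}, its use in Lemma \ref{lem-stack}, and the comparison of two nearly tiling directions in Proposition \ref{prop-tiling}.

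\section{Warm-up results}

\subsection{Notation}

We write $X\lesssim Y$ if $X\le CY$, and $X\sim Y$ if $X\lesssim Y\lesssim X$. Constants may depend on $\J$, $\epsilon$, $a$ and $\Gamma$, but never on the generation. Angles lie in $\RR/2\pi\mathbb Z$. Passing to an iterate of the system, we assume that the $z_i$ are not collinear.

Let $\mu$ be the law of $\lim_k z_{w_1\dots w_k}$ when the letters are independent and uniform, and let $\mu_\theta=\pi_\theta\mu$. The Open Set Condition implies that $\mu(B(x,r))\sim r$ for $x\in\J$ and $r\le1$. It also implies that a disc of radius $r\ge L^{-k}$ contains $\lesssim rL^k$ of the points $z_w$, $w\in W_k$.

Put $\theta_j=\theta-j\omega$, so that
\begin{equation}\label{scaling}
\pi_\theta(T_wx)=\pi_\theta z_w+L^{-k}\pi_{\theta_k}x\qquad(w\in W_k).
\end{equation}
For $w,w'\in W_k$ let
\[
t_{ww'}(\theta)=L^k\pi_\theta(z_w-z_{w'}).
\]
The two words are \textbf{neighbours} if $|t_{ww'}(\theta)|\le6$. The parents of neighbours are again neighbours. The words form a \textbf{cross pair} if $w_1\ne w_1'$.

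We need three facts about $\J$, all proved in Section \ref{sec-prop}. Let $\nu_k=L^{-k}\sum_{w\in W_k}\delta_{z_w}$. There is $\gamma\in(0,1/4)$ such that
\begin{equation}\label{cross}
\sum_{\substack{\text{cross pairs in }W_k\\|z_w-z_{w'}|\le r}}\frac{L^{-2k}}{|z_w-z_{w'}|+L^{-k}}\lesssim r^\gamma\qquad(r\ge L^{-k}),
\end{equation}
\begin{equation}\label{four}
\int_{B}|\widehat{\nu_k}|^4\lesssim L^{(1-2\gamma)k}\qquad\text{for every disc $B$ of radius }L^k.
\end{equation}
An \textbf{$r$-chain} is a finite sequence of points with consecutive distances at most $r$. There is $C_*\ge1$ such that
\begin{equation}\label{chain}
\text{every $r$-chain in $\J$ has diameter at most }C_*r.
\end{equation}

\subsection{A lower bound}\label{sec-lower}

To prove \eqref{lower}, let $V$ be a compact set disjoint from $\J$, and let $n$ be large. For $a\in V$ and $w\in W_n$, the arc $P_a(T_w\DD)$ has length $\sim L^{-n}$. By Cauchy--Schwarz, $\vis(a;\J_n)^{-1}$ is at most a constant times $L^{-n}$ times the number of pairs of arcs that meet.

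Two given arcs meet for a set of $a\in V$ of area $\lesssim L^{-n}/(|z_w-z_{w'}|+L^{-n})$. Summing over the pairs gives $\int_V\vis(a;\J_n)^{-1}\,da\lesssim n$. Now \eqref{lower} follows from Chebyshev's inequality and the Borel--Cantelli lemma along $n=2^k$, since the sets $\J_n$ decrease.

\subsection{Choice of parameters}\label{sec-param}

Fix $0<\epsilon<1/100$, and let $N$ be sufficiently large. Set
\[
m=\lceil 18\gamma^{-1}\log_LN\rceil,\qquad M=m+\lceil(3+2/\gamma)m\rceil,\qquad A=N^\epsilon.
\]
Thus $M\sim\log N$ and $L^M\ge N$. Choose an integer $I_0=I_0(\epsilon,\J)$ with $A^{I_0}\ge L^{2M}$, and put
\[
K=A^{1/(3I_0+10)}.
\]
For large $N$ we have $M\le K$. Finally, choose $d=d(\epsilon,\J)>0$ so small that $L^{8dM}\le K^{1/2}$.

In Sections \ref{sec-pairs} and \ref{sec-tiling}, $\Theta$ is a closed set of angles, invariant under rotation by $\omega$, such that
\begin{equation}\label{hyp}
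\Sigma_k(\theta)\lesssim L^{dk}\qquad(\theta\in\Theta,\ k\ge0).
\end{equation}
For $\theta\in\Theta$ and large $N$, it follows that
\begin{equation}\label{K}
\mu_\theta(U)\le K|U|\quad\text{for all intervals $U$ with }|U|\ge L^{-8M}.
\end{equation}
In particular $|\pi_\theta\J_M|\ge1/K$.

\section{Pair correlations and tall stacks}\label{sec-pairs}

We first describe the argument informally. The average number of neighbours of a word of length $n$ is a sum of $n$ terms, one for each generation at which two words can separate. We show that, for most $\theta$, each term stabilizes after $M$ generations. So the average is about $n$ times a quantity $\rho$ that can be read off from $\J_M$.

A large average could be caused by a few very tall stacks of projected discs. The same stabilization rules this out. Stacks of height about $n\rho$ are therefore common, and the projection has length about $1/(n\rho)$ soon afterwards.

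\subsection{Convergence of pair correlations}

Fix a smooth even function $\Psi\ge0$ of integral $1$, supported in $[-6,6]$ and positive on $[-5,5]$. Define
\[
R_{l,\theta}(t)=L^{-l}\sum_{v,v'\in W_l}\Psi\big(L^lt+t_{vv'}(\theta)\big),\qquad g_{l,\theta}=R_{l+1,\theta}-R_{l,\theta}.
\]
These functions are supported in $[-6,6]$, and $R_{l,\theta}\lesssim\Sigma_l(\theta)\le L^l$. By \eqref{scaling},
\begin{equation}\label{rec}
R_{k+l,\theta}(t)=L^{-k}\sum_{w,w'\in W_k}R_{l,\theta_k}\big(L^kt+t_{ww'}(\theta)\big),
\end{equation}
and the same identity holds for $g$. For a function $G$, write
\[
\langle G\rangle_{k,\theta}=L^{-k}\sum_{\text{cross pairs in }W_k}G(t_{ww'}(\theta)),\qquad \rho_k(\theta)=\langle\Psi\rangle_{k,\theta}.
\]
Then $\rho_{k+l}(\theta)=\langle R_{l,\theta_k}\rangle_{k,\theta}$. Sorting pairs of words by their longest common prefix gives
\begin{equation}\label{S}
S_n(\theta):=R_{n,\theta}(0)=\Psi(0)+\sum_{j=0}^{n-1}\rho_{n-j}(\theta_j).
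\end{equation}

\begin{proposition}\label{prop-pairs}
There is a set $\mathcal E$ of angles, with $|\mathcal E|\le1/N$, such that the following holds for $\theta\notin\mathcal E$. If $0\le j\le N$, $k\ge1$, $l\ge M-1$ and $k+l\le N$, then
\begin{equation}\label{conv}
\big\langle\,|R_{l,\theta_{j+k}}-R_{M-1,\theta_{j+k}}|\,\big\rangle_{k,\theta_j}\le N^{-4}.
\end{equation}
In particular, $|\rho_l(\theta_j)-\rho_M(\theta_j)|\le N^{-4}$ for $M\le l\le N$.
\end{proposition}

\begin{proof}
Let $e_\theta=(\cos\theta,\sin\theta)$. We have $\widehat{R_{m,\theta}}(\xi)=|\widehat{\nu_m}(\xi e_\theta)|^2\widehat\Psi(L^{-m}\xi)$. The measure $\nu_{m+1}$ is the convolution of $\nu_m$ with a probability measure supported in $B(0,L^{-m})$. Hence
\[
|\widehat{g_{m,\theta}}(\xi)|\lesssim|\widehat{\nu_m}(\xi e_\theta)|^2\min\big(L^{-m}|\xi|,\,(L^{-m}|\xi|)^{-2}\big).
\]
We apply Plancherel's theorem, pass to polar coordinates, and split the plane into annuli of radius $L^j$. For $j\le m$, use $|\widehat{\nu_m}|\le|\widehat{\nu_j}|$ and \eqref{four}. For $j>m$, cover the annulus by $O(L^{2(j-m)})$ discs of radius $L^m$ and use \eqref{four} again. This gives
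\[
\int\|g_{m,\theta}\|_2^2\,d\theta\lesssim L^{-2m}+\sum_{0\le j\le m}L^{2(j-m)}L^{-2\gamma j}+\sum_{j>m}L^{-3(j-m)}L^{-2\gamma m}\lesssim L^{-2\gamma m}.
\]
Therefore the set $\mathcal B=\{\theta:\|g_{m,\theta}\|_1>L^{-\gamma m/2}\}$ has measure $\lesssim L^{-\gamma m}$.

We claim that for $k\ge M-m$,
\begin{equation}\label{sweep}
\int_{\{\theta:\ \theta_k\notin\mathcal B\}}\big\langle|g_{m,\theta_k}|\big\rangle_{k,\theta}\,d\theta\lesssim L^{-\gamma m/2}.
\end{equation}
Consider a cross pair in $W_k$, and let $\Delta=|z_w-z_{w'}|$.

Suppose first that $\Delta\ge L^{3m-k}$. The set where $|t_{ww'}(\theta)|\le6$ consists of two arcs of length $\lesssim(L^k\Delta)^{-1}\le L^{-3m}$. On these arcs $|t_{ww'}'(\theta)|\sim L^k\Delta$. Since $|\partial_\theta g_{m,\theta}|\lesssim L^{2m}$, the function $g_{m,\theta_k}$ changes by $O(L^{-m})$ along either arc. If an arc contains a point with $\theta_k\notin\mathcal B$, we freeze the function at that point and change variables from $\theta$ to $t_{ww'}$. The pair then contributes $\lesssim L^{-\gamma m/2}L^{-2k}/\Delta$ to \eqref{sweep}. By \eqref{cross}, these contributions sum to $O(L^{-\gamma m/2})$.

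For the remaining pairs we use $|g_{m,\theta}|\lesssim L^m$. The words are neighbours for a set of $\theta$ of measure $\lesssim L^{-k}/(\Delta+L^{-k})$. By \eqref{cross}, the total contribution is $\lesssim L^mL^{-\gamma(k-3m)}\le L^{-m}$. This proves \eqref{sweep}.

Since $L^{\gamma m/2}\ge N^9$, Chebyshev's inequality gives a set $\mathcal E$ of measure $O(N^{-2})$ outside which
\[
\langle|g_{m,\theta_{j+k'}}|\rangle_{k',\theta_j}\le N^{-5}\qquad(0\le j\le N,\ M-m\le k'\le N).
\]
For $l'\ge M-1$ and $k\ge1$, put $k'=k+l'-m\ge M-m$. By \eqref{rec} and the triangle inequality,
\[
\langle|g_{l',\theta_{j+k}}|\rangle_{k,\theta_j}\le\langle|g_{m,\theta_{j+k'}}|\rangle_{k',\theta_j}.
\]
Summing over $M-1\le l'<l$ proves \eqref{conv}. The last assertion is the case $k=1$.
\end{proof}

\subsection{Tall stacks are common}

A word is \textbf{$T$-stacked} at the angle $\theta$ if it has at least $T$ neighbours, counting itself.

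\begin{lemma}\label{lem-stack}
There are constants $c,C>0$ with the following property. Let $\theta\in\Theta\setminus\mathcal E$, $j+n\le N$ and $\vartheta=\theta_j$. If $S_n(\vartheta)\ge C$, then the proportion of words in $W_n$ with a prefix that is $cS_n(\vartheta)$-stacked at $\vartheta$ is $\gtrsim1/K$.
\end{lemma}

\begin{proof}
Write $S=S_n(\vartheta)$ and $T=cS>1$, and let $p$ be the proportion in question. We estimate
\[
S=L^{-n}\sum_{w,w'\in W_n}\Psi(t_{ww'}(\vartheta)).
\]
The words $w$ with no $T$-stacked prefix contribute $O(T)$.

Group the other words $w$ by their shortest $T$-stacked prefix $v$. The numbers $L^{-|v|}$ sum to $p$. Each $v$ has at most $LT$ neighbours, because its parent is not stacked. If $v\in W_k$, its group contributes
\[
L^{-k}\sum_{v'\in W_k}R_{n-k,\vartheta_k}(t_{vv'}(\vartheta)).
\]
The term $v'=v$ equals $L^{-k}S_{n-k}(\vartheta_k)$, which is at most $L^{-k}S$ by \eqref{S}. These terms sum to at most $pS$.

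For the terms $v'\ne v$, recall that $R_{l,\vartheta_k}\le K$ when $l<M$, by \eqref{hyp}. When $l\ge M$, we use
\[
R_{l,\vartheta_k}\le K+|R_{l,\vartheta_k}-R_{M-1,\vartheta_k}|.
\]
The bound $K$ contributes at most $pLTK$. We sum the differences over all $k\le n$ and all pairs $v\ne v'$ in $W_k$, sorted by the length $i<k$ of their common prefix. For each $(k,i)$ the sum is of the form \eqref{conv}, so the total is at most $N^{-2}$. Altogether,
\[
S\le C'T+pS+pLTK+1.
\]
If $c$ is small and $C$ is large, this gives $pK\gtrsim1$.
\end{proof}

\subsection{Decay of linear projections}

Define the \textbf{tiling defect}
\[
\D(\theta)=|\pi_\theta\J_M|-|\pi_\theta\J_{6M}|+\sum_{j<5M}\rho_M(\theta_j).
\]
It is nonnegative, and Lipschitz in $\theta$ with constant $O(L^{6M})$.

For $l\ge M-1$, the sets $\pi_\theta T_i(\J_l)$ have total length $|\pi_{\theta_1}\J_l|$. Their pairwise intersections have total length $\lesssim\rho_M(\theta)$, as one sees by covering them with the projected discs of generation $M$. Thus $|\pi_\theta\J_{l+1}|\ge|\pi_{\theta_1}\J_l|-C\rho_M(\theta)$. Iterating, we get
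\begin{equation}\label{overlap}
|\pi_\theta\J_{6M}|\ge|\pi_{\theta_{5M}}\J_M|-C\sum_{j<5M}\rho_M(\theta_j).
\end{equation}
Let
\[
\N_\lambda=\{\theta\in\Theta:\D(\theta)\le\lambda\},\qquad
\N_\lambda^*=\big\{\theta\in\Theta:\ \#\{0\le j<N:\theta_j\in\N_\lambda\}>N/16\big\}.
\]
Then $|\N_\lambda^*|\le16|\N_\lambda|$. When $\omega=0$, the two sets coincide.

\begin{proposition}\label{prop-decay}
If $0<\lambda\le1$ and $\theta\in\Theta\setminus(\mathcal E\cup\N_\lambda^*)$, then
\[
|\pi_\theta\J_N|\lesssim\frac{K^3}{N\lambda}.
\]
\end{proposition}

\begin{proof}
Let $q=\lfloor K^2\rfloor$ and $n=\lfloor N/q\rfloor$. Split the first $qn$ generations into $q$ blocks of length $n$, and consider a block starting at $j_0$. By \eqref{overlap},
\[
\D(\theta_j)\le|\pi_{\theta_j}\J_M|-|\pi_{\theta_{j+5M}}\J_M|+C\sum_{i<5M}\rho_M(\theta_{j+i}).
\]
We sum this over the first half of the block. The first two terms telescope to $O(M)$. By \eqref{S} and Proposition \ref{prop-pairs},
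\[
\sum_{j_0\le j<j_0+n/2}\D(\theta_j)\lesssim M\Big(1+\sum_{j_0\le j\le j_0+n-M}\rho_M(\theta_j)\Big)\lesssim M\,S_n(\theta_{j_0}).
\]
Since $\theta\notin\N_\lambda^*$, at least $q/2$ blocks contain $\gtrsim n$ indices in their first half with $\D(\theta_j)>\lambda$. For these blocks $S_n(\theta_{j_0})\gtrsim n\lambda/M$.

Let $T=c'n\lambda/M$ with $c'$ small. We may assume that $T$ is large, since otherwise the proposition is trivial. Choose $w\in W_N$ at random. By Lemma \ref{lem-stack}, in each of these blocks the letters of $w$ have probability $\gtrsim1/K$ of beginning with a word that is $T$-stacked at $\theta_{j_0}$. These events are independent. By \eqref{scaling}, each of them gives a prefix of $w$ that is $T$-stacked at $\theta$. So the words with no such prefix have proportion at most $(1-c/K)^{q/2}\le1/N$, and their discs project to a set of length $O(1/N)$.

If $v$ is $T$-stacked, then the Hardy--Littlewood maximal function of $\mu_\theta$ is $\gtrsim T$ on $\pi_\theta T_v(\DD)$. The union of all these intervals has length $\lesssim1/T\lesssim K^3/(N\lambda)$.
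\end{proof}

\section{Nearly tiling directions}\label{sec-tiling}

\begin{proposition}\label{prop-tiling}
For $1/N\le\lambda\le1$ we have $|\N_\lambda|\lesssim A^{20}\lambda$.
\end{proposition}

Here is the idea. If $\theta\in\N_\lambda$, then at small scales $\mu_\theta$ has constant density on its support, with an error of about $\lambda$. When we turn the direction slightly, each point of $\J$ moves in the projection at a speed given by its height along the projecting line. Because $\J$ is totally disconnected, the height has jumps. At a jump, the motion creates a hole or an overlap whose size is linear in the angle of rotation. So there is a scale $\alpha$ such that two directions in $\N_\lambda$ within $\alpha$ of each other are within about $\lambda\alpha$ of each other.

In the proof we may assume that $\lambda\le A^{-20}$. For a function $\phi$ we write $\phi_r(u)=r^{-1}\phi(u/r)$. Let $s_*=L^{-4M}$, and define
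\[
Z_\theta(H,s)=\big\{u\in\RR:\ \operatorname{diam}\big(\J\cap\pi_\theta^{-1}[u-s,u+s]\big)>H\big\}.
\]
Fix a smooth even function $\varphi\ge0$ of integral $1$, supported in $[-1,1]$. Let $\chi=\varphi-\varphi_L$, and let $\psi$ be the primitive of $\chi$ that is supported in $[-L,L]$. Since $\psi$ is odd, $\int\psi=0$.

\subsection{The structure of a near tiling}

\begin{lemma}\label{lem-flat}
Let $\theta\in\N_\lambda$ and $E=\pi_\theta\J_M$. There is $D\in[1/2,K]$ such that, for $s_*\le r\le L^{-2M}$,
\begin{equation}\label{flat}
\|\mu_\theta*\varphi_r-D\mathbf 1_E\|_1+\|\mu_\theta*\psi_r\|_1\lesssim K\lambda.
\end{equation}
Moreover,
\begin{equation}\label{inj}
|Z_\theta(2L^{-3M},s_*)|\lesssim\lambda.
\end{equation}
\end{lemma}

\begin{proof}
Let $G=\sum_{w\in W_{5M}}\mathbf 1_{\pi_\theta T_w(\J_M)}$. Its integral is $|\pi_{\theta_{5M}}\J_M|$, which we call $1/D$. We have $G\ge\mathbf 1_{\pi_\theta\J_{6M}}$. By \eqref{overlap} and the definition of $\D$, it follows that $\|G-\mathbf 1_E\|_1\lesssim\lambda$.

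The measure $DG\,du$ is obtained from $\mu_\theta$ by moving mass through distances at most $2L^{-5M}$. So for $\phi\in\{\varphi,\psi\}$,
\[
\|\mu_\theta*\phi_r-DG*\phi_r\|_1\lesssim L^{-5M}/r\le\lambda.
\]
The set $E$ has at most $L^M$ components, so $\|\mathbf 1_E*\phi_r-(\int\phi)\mathbf 1_E\|_1\lesssim rL^M\le\lambda$. This proves \eqref{flat}.

If $u\in Z_\theta(2L^{-3M},s_*)$, then two points of $\J$ project within $s_*$ of $u$ and have codings whose longest common prefix $v$ has length $j<3M$. The next $M$ letters form a cross pair $w,w'$ with $|t_{ww'}(\theta_j)|\le3$, and $|u-\pi_\theta z_{vw}|\le2L^{-j-M}$. For each $j$, such $u$ form a set of length $\lesssim\rho_M(\theta_j)$. Summing over $j$ gives \eqref{inj}.
\end{proof}

\subsection{Choice of scales}

Put $H_i=2A^{-i}$ and $s_i=L^{-2M-7i}$. Let $I$ be the largest integer with $H_I\ge AL^{-2M}$. Then $1\le I\le I_0$ and $s_I\gtrsim A^{-2}H_I$. For $0\le i\le I$, write $Z_i(\theta)=Z_\theta(H_i,s_i)$. Note that $Z_0(\theta)$ is empty.

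\begin{lemma}\label{lem-base}
If $\theta\in\N_\lambda$, then $|Z_I(\theta)|\ge A^{-3}$.
\end{lemma}

\begin{proof}
The set $E$ has length at least $1/K$ and at most $L^M$ components. It therefore contains $\gtrsim1/(KH_I)$ disjoint intervals of length $4C_*H_I$. By \eqref{flat} with $r=s_*$, only $O(K\lambda/s_I)$ of them contain a subinterval of length $s_I/4$ that misses $\pi_\theta\J$. This is a negligible proportion.

Take any other interval, and a point of $\J$ that projects within $s_I$ of its centre. Let $P$ be the set of points joined to it by $H_I$-chains in $\J$. By \eqref{chain}, $P$ has diameter at most $C_*H_I$. Also $\dist(P,\J\setminus P)>H_I$.

Let $u_0=\max\pi_\theta P$. Some point of $\J$ projects into $[u_0+s_I/4,\,u_0+s_I/2]$, and it is not in $P$. Hence $[u_0,u_0+s_I/2]\subset Z_I(\theta)$. Summing over the intervals gives $|Z_I(\theta)|\gtrsim s_I/(KH_I)\gtrsim K^{-1}A^{-2}$.
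\end{proof}

Let $\beta_i=A^{-3}K^{-3(I-i)}$, so that $\beta_i\ge A^{-4}$. By Lemma \ref{lem-base}, to each $\theta\in\N_\lambda$ we can assign an index $0\le i<I$ with
\begin{equation}\label{index}
|Z_{i+1}(\theta)|\ge\beta_{i+1},\qquad|Z_i(\theta)|<\beta_i=K^{-3}\beta_{i+1}.
\end{equation}
Fix $\theta$ and its index $i$. Write $H=H_i$, $s=s_{i+1}$ and $\beta=\beta_{i+1}$. Then $s\le A^{-2}H$ and $s_i\ge128s$.

Choose a $20s$-separated set $\mathcal U\subset Z_{i+1}(\theta)\setminus Z_i(\theta)$ with $\#\mathcal U\gtrsim\beta/s$. For $u\in\mathcal U$, let
\[
U=[u-2s,u+2s],\qquad P_u=\J\cap\pi_\theta^{-1}[u-10s,u+10s].
\]
The set $P_u$ has diameter at most $H$. It contains points $x_u,y_u$ that project within $s$ of $u$ and satisfy
\begin{equation}\label{far}
|x_u-y_u|>H/A.
\end{equation}
By Lemma \ref{lem-flat} and Chebyshev's inequality, after discarding $o(\beta/s)$ points of $\mathcal U$ we may assume that $U\subset E$ and
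\begin{equation}\label{small}
\int_U|\mu_\theta*\varphi_{s_*}-D|+\sum_r\int_U|\mu_\theta*\psi_r|+|U\cap Z_\theta(2L^{-3M},s_*)|\le A^5\lambda s.
\end{equation}
Here and below, $r$ runs over the $O(M)$ powers of $L$ in $[s_*,s/L]$.

\subsection{The height oscillates}

Let $h=\pi_{\theta+\pi/2}$ be the height along the projecting lines. For $u\in\mathcal U$, let $\tau_u$ be the image under $\pi_\theta$ of the signed measure $(h-h(x_u))\,\mu|_{P_u}$.

\begin{lemma}\label{lem-osc}
For every $u\in\mathcal U$ there is a scale $r=r(u)$ such that
\[
\int_U|\tau_u*\chi_r|\ge A^{-6}Hs.
\]
\end{lemma}

\begin{proof}
Put $f=D^{-1}\tau_u*\varphi_s$ and $f_*=D^{-1}\tau_u*\varphi_{s_*}$. Since $f_*-f=D^{-1}\sum_r\tau_u*\chi_r$, it suffices to show that $\int_U|f_*-f|>A^{-5}Hs$. Suppose not.

Call $v\in U$ \emph{regular} if
\[
|\mu_\theta*\varphi_{s_*}(v)-D|\le A^{-2}D,\qquad v\notin Z_\theta(2L^{-3M},s_*),\qquad|f_*(v)-f(v)|\le A^{-2}H.
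\]
By \eqref{small} and our supposition, the other points of $U$ form a set of length $\lesssim A^{-3}s$.

For regular $v$, the set $\J(v)=\J\cap\pi_\theta^{-1}[v-s_*,v+s_*]$ is nonempty and has diameter at most $2L^{-3M}\le A^{-2}H$. Since $f_*(v)$ is a weighted average of $h-h(x_u)$ over $\J(v)$, multiplied by $1+O(A^{-2})$, we get
\[
|h(y)-h(x_u)-f(v)|\lesssim A^{-2}H\qquad(y\in\J(v)).
\]
By \eqref{K}, $f$ is Lipschitz on $U$ with constant $O(KH/s)$. Any two regular points can be joined by a sequence of regular points with steps $O(A^{-3}s)$. Along one step, $f$ changes by $O(KA^{-3}H)$. Recalling that $s\le A^{-2}H$, we see that any two points of $\bigcup_{v\text{ regular}}\J(v)$ are joined by an $O(A^{-2}H)$-chain in $\J$. By \eqref{chain}, this union has diameter $O(A^{-2}H)$.

On the other hand, project $\mu|_{B(x_u,s/2)}$ and convolve with $\varphi_{s_*}$. The result is supported in $U$, has integral $\gtrsim s$, and is $O(K)$ by \eqref{K}. It therefore cannot vanish at all regular points. Hence the union meets $B(x_u,s/2)$, and in the same way it meets $B(y_u,s/2)$. This gives $|x_u-y_u|\lesssim A^{-2}H$, contrary to \eqref{far}.
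\end{proof}

The scales $r$ fall into $O(1)$ intervals $[r_0,Ar_0)$ with $r_0$ a power of $A$. We keep a subset of $\mathcal U$, still of cardinality $\gtrsim\beta/s$, on which $r_0$ is constant. We call $(i,r_0)$ the \textbf{type} of $\theta$. There are $O(1)$ types.

\subsection{Comparing two directions}

\begin{proof}[Proof of Proposition \ref{prop-tiling}]
Let $\theta$ and $\theta'=\theta+\sigma$ be points of $\N_\lambda$ of the same type, and put $\alpha=A^{-7}r_0/H\le1$. We will show that
\begin{equation}\label{gap}
|\sigma|\le\alpha\quad\Longrightarrow\quad|\sigma|\lesssim A^{19}\lambda\alpha.
\end{equation}
Covering the circle by arcs of length $\alpha$ then shows that each type occupies a set of outer measure $\lesssim A^{19}\lambda$, which proves the proposition.

We use the objects constructed above for $\theta$. For $u\in\mathcal U$, put $u'=\pi_{\theta'}x_u$ and $U'=[u'-3s,u'+3s]$. The discs $B(x_u,s)$ are disjoint and have measure $\gtrsim s$. By \eqref{K} for $\theta'$, the intervals $U'$ overlap at most $O(K)$ times.

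If $u'\in Z_{\theta'}(H,10s)$, then $U'\subset Z_i(\theta')$. By \eqref{index} for $\theta'$, this happens for $O(K^{-2}\beta/s)$ points $u$. By \eqref{flat} for $\theta'$,
\[
\sum_{u\in\mathcal U}\sum_r\int_{U'}|\mu_{\theta'}*\psi_r|\lesssim MK^2\lambda.
\]
So we can fix one $u\in\mathcal U$ such that, with $r=r(u)$,
\begin{equation}\label{second}
u'\notin Z_{\theta'}(H,10s),\qquad\int_{U'}|\mu_{\theta'}*\psi_r|\le A^5\lambda s.
\end{equation}

For $v\in U$, let $p_v$ be the point with $\pi_\theta p_v=v$ and $h(p_v)=h(x_u)$. Define
\[
F(\sigma,v)=\int_{P_u}\psi_r\big(\pi_{\theta+\sigma}(p_v-y)\big)\,d\mu(y).
\]
The function $\psi_r$ is supported in $[-s,s]$, so $F(0,v)=\mu_\theta*\psi_r(v)$.

We claim that also $F(\sigma,v)=\mu_{\theta'}*\psi_r(\pi_{\theta'}p_v)$. Let $y\in\J$ with $|\pi_{\theta'}(p_v-y)|\le s$. Since $|p_v-x_u|\le3s$, we have $|\pi_{\theta'}y-u'|\le4s$. Hence $|y-x_u|\le H$ by \eqref{second}. As $|\sigma|H\le s$, it follows that $|\pi_\theta y-u|\le6s$. Thus $y\in P_u$, which proves the claim.

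The map $v\mapsto\pi_{\theta'}p_v$ sends $U$ into $U'$ and has derivative $\cos\sigma$. By \eqref{small} and \eqref{second},
\begin{equation}\label{both}
\int_U\big(|F(0,v)|+|F(\sigma,v)|\big)\,dv\lesssim A^5\lambda s.
\end{equation}

Now write $\xi=v-\pi_\theta y$ and $\eta=h(y)-h(x_u)$. Then $|\eta|\le H$ for $y\in P_u$, and
\[
\pi_{\theta+\sigma}(p_v-y)=\xi\cos\sigma-\eta\sin\sigma.
\]
Put $b=|\sigma|H/r$, so that $|\sigma|\le b\le A^{-7}$. Only points with $|\xi|\lesssim r$ contribute to $F$, and by \eqref{K} they have measure $\lesssim Kr$. Since $(\psi_r)'=r^{-1}\chi_r$, Taylor's formula gives
\[
F(\sigma,v)-F(0,v)=-\frac\sigma r\,\tau_u*\chi_r(v)+O(Kb^2).
\]
Integrating over $U$, and using Lemma \ref{lem-osc} and \eqref{both}, we obtain
\[
A^{-6}b\lesssim A^5\lambda+Kb^2.
\]
The last term is at most $KA^{-7}b$ and can be absorbed on the left. Hence $b\lesssim A^{11}\lambda$. Since $r\le Ar_0$, this proves \eqref{gap}.
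\end{proof}

\section{Pointwise upper bound}\label{sec-upper}

\begin{proof}[Proof of Theorems \ref{thm-rot} and \ref{thm-hom}]
Let $d$ be as in Section \ref{sec-param}. For Theorem \ref{thm-rot}, let $\Gamma$ and $\Theta$ be the whole circle. Then \eqref{hyp} holds by Lemma \ref{lem-light}(a).

For Theorem \ref{thm-hom}, let $\Theta_d$ be the open set from Lemma \ref{lem-light}(b). Suppose that $\Gamma+\pi/2\subset\Theta_d$, and let $\Theta\subset\Theta_d$ be a compact neighbourhood of $\Gamma+\pi/2$. Again \eqref{hyp} holds.

In both cases we will prove that
\begin{equation}\label{goal}
|P_a(\J_{2N})\cap\Gamma|\lesssim A^{21}/N.
\end{equation}
Since the sets $\J_n$ decrease, this gives both theorems after renaming $\epsilon$, with $\mathcal Z_\epsilon$ the complement of $\Theta_d$. For the last sentence of Theorem \ref{thm-hom}, take $\Gamma$ to be a small compact neighbourhood of $P_a(\J)$.

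Consider the words $w\in W_N$ for which the arc $P_a(T_w\DD)$ meets $\Gamma$. Let $I_w$ be this arc translated by $\pi/2-N\omega$. It has length $\lesssim L^{-N}$ and lies in $\Theta$. The arcs with $I_w\subset\mathcal E$ cover a set of measure at most $1/N$, so we discard them. For every other $w$, choose $\theta^w\in I_w\setminus\mathcal E$.

On $T_w\DD$, Taylor's formula gives
\[
\arg(x-a)=\arg(z_w-a)+\frac{\pi_{\theta^w+N\omega}(x-z_w)}{|z_w-a|}+O(L^{-2N}).
\]
The set $T_w(\J_N)$ is a union of discs of radius $L^{-2N}$. Hence, by \eqref{scaling},
\begin{equation}\label{linear}
|P_a(T_w\J_N)|\lesssim L^{-N}|\pi_{\theta^w}\J_N|.
\end{equation}

We next show that, for $1/N\le\lambda\le1/2$,
\begin{equation}\label{mass}
L^{-N}\#\{w:\theta^w\in\N_\lambda^*\}\lesssim KA^{20}\lambda.
\end{equation}
Divide the circle into arcs of length $\sim L^{-8M}$. The defect $\D$ is $O(L^{6M})$-Lipschitz, so an arc containing some $\theta^w\in\N_\lambda^*$ lies in $\N_{2\lambda}^*$. By Proposition \ref{prop-tiling}, there are $\lesssim A^{20}\lambda L^{8M}$ such arcs.

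The sets $T_w\J$ with $\theta^w$ in one arc lie in a strip through $a$ of width $O(L^{-8M})$, whose normal direction is in $\Theta$. By \eqref{K}, their total weight is $\lesssim KL^{-8M}$. This proves \eqref{mass}.

For each $w$, let $\lambda_w$ be the largest dyadic number in $[1/N,1]$ with $\theta^w\notin\N_{\lambda_w}^*$. If there is none, let $\lambda_w$ be the smallest dyadic number in that range. In either case
\[
|\pi_{\theta^w}\J_N|\lesssim\frac{K^3}{N\lambda_w},
\]
by Proposition \ref{prop-decay} or trivially. By \eqref{mass}, the words with $\lambda_w=\lambda$ have total weight $\lesssim KA^{20}\lambda$. (For $\lambda\ge1/2$ this is trivial.) Summing \eqref{linear} over $w$, we conclude that
\[
|P_a(\J_{2N})\cap\Gamma|\lesssim\frac1N+\sum_{\lambda\text{ dyadic}}KA^{20}\lambda\cdot\frac{K^3}{N\lambda}\lesssim\frac{K^4A^{20}\log N}{N}.
\]
This proves \eqref{goal}. The point $a$ entered the constants only through $|a|$ and $\dist(a,\J)$.
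\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-rat}]
The bound follows from Theorem \ref{thm-hom} and Lemma \ref{lem-light}(c).

There are countably many directions of exact overlap. The projection of $\J$ along such a direction is generated, for some $k$, by fewer than $L^k$ maps of ratio $L^{-k}$. It therefore has length zero, and the lines in that direction that meet $\J$ form a closed set of area zero.

For $\mathcal K$, the projection along a direction of exact overlap may be written as $(x,y)\mapsto px+qy$ with integers $p,q$. Modulo $1$, the image of $\mathcal K$ is a closed null set that is mapped into itself by multiplication by $4$. Such a set contains no normal number.
\end{proof}

\section{Some properties of self-similar sets}\label{sec-prop}

\subsection{Separation and Fourier transforms}

\begin{lemma}
The estimate \eqref{cross} holds for some $\gamma>0$.
\end{lemma}

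\begin{proof}
By Schief's theorem \cite{Schief}, the open set $O$ in the Open Set Condition can be chosen to meet $\J$. Then $\J\subset\overline O$, and $T_v(\J)\subset O$ for some word $v$.

Suppose that $v$ occurs in $w\in W_k$ between positions $2$ and $l$. Then $T_w(\J)$ is at distance $\gtrsim L^{-l}$ from the complement of $T_{w_1}(O)$, and hence from $T_i(\J)$ for $i\ne w_1$. The proportion of words with no such occurrence is $\lesssim L^{-\gamma l}$ for some $\gamma>0$.

Taking $L^{-l}$ to be a large multiple of $r$, we see that only $O(r^\gamma L^k)$ words belong to a cross pair with $|z_w-z_{w'}|\le r$. Each belongs to $O(rL^k)$ such pairs. Summing over dyadic distances gives \eqref{cross}.
\end{proof}

\begin{lemma}\label{lem-fourier}
The estimate \eqref{four} holds for some $\gamma>0$.
\end{lemma}

\begin{proof}
Majorize $\mathbf 1_B$ by a bump function whose Fourier transform is supported in $B(0,L^{-k})$. Each $z_w$ has $O(1)$ other points $z_{w'}$ within distance $L^{-k}$, so $\int_B|\widehat{\nu_k}|^2\lesssim L^k$. It is therefore enough to show that, for small $\gamma$, the set of $\xi\in B$ with $|\widehat{\nu_k}(\xi)|\ge L^{-\gamma k}$ has area $\lesssim L^{k/2}$.

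We have $\widehat{\nu_k}(\xi)=\prod_{j<k}\widehat{\nu_1}(\xi_j)$, where $\xi_j=(L\mathcal O)^{-j}\xi$. Choose two independent differences of the $z_i$, and let $\Lambda$ be the dual of the lattice they generate. Then $|\widehat{\nu_1}(\zeta)|\le1-c\dist(\zeta,\Lambda)^2$.

Let $\ell_j$ be a point of $\Lambda$ nearest to $\xi_j$. There are $O(1)$ possibilities for $\ell_{k-1}$. Given $\ell_{j+1}$, there are $O(1)$ possibilities for $\ell_j$. There is at most one if both $\xi_j$ and $\xi_{j+1}$ are within a sufficiently small constant $\delta_0$ of $\Lambda$.

If $|\widehat{\nu_k}(\xi)|\ge L^{-\gamma k}$, then at most $C\gamma k$ of the $\xi_j$ are farther than $\delta_0$ from $\Lambda$. The number of possible $\ell_0$ is thus
\[
\lesssim\sum_{l\le C\gamma k}\binom kl C^{2l}\lesssim L^{k/2},
\]
provided that $\gamma$ is small. Since $|\xi-\ell_0|\lesssim1$, the lemma follows.
\end{proof}

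\begin{lemma}
The property \eqref{chain} holds.
\end{lemma}

\begin{proof}
Otherwise there are $r_j$-chains in $\J$ of diameter $\Delta_j$, with $r_j/\Delta_j\to0$. The $j$-th chain lies in $O(1)$ sets $T_w(\J)$ of diameter $\sim\Delta_j$. Rescale by $1/\Delta_j$, translate, and pass to a Hausdorff limit along a subsequence. We obtain a continuum of diameter $1$ contained in finitely many similar copies of $\J$. It has positive finite length, and is therefore rectifiable \cite[Section 3.2]{Falconer}. This contradicts the pure unrectifiability of $\J$.
\end{proof}

\subsection{Light directions}

We use two consequences of Shmerkin's theorem \cite[Theorem 1.11, applied as in Sections 6 and 8]{Shmerkin}. Both have the conclusion that, for every $q>1$,
\begin{equation}\label{Lq}
\lim_{k\to\infty}\frac{-\log_2\sum_{U}\mu_\theta(U)^q}{(q-1)k}=1,
\end{equation}
where $U$ runs over the dyadic intervals of length $2^{-k}$.
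\begin{enumerate}[(i)]
\item If $\omega/\pi$ is irrational, then \eqref{Lq} holds uniformly in $\theta$.
\item If $\omega=0$, then \eqref{Lq} holds for every $\theta$ with the following separation property: for some $R$ and infinitely many $k$, the points $\pi_\theta z_w$, $w\in W_k$, are distinct and $L^{-Rk}$-separated.
\end{enumerate}
Letting $q\to\infty$, we see that \eqref{Lq} implies $\mu_\theta(U)\lesssim_d|U|^{1-d}$ for all intervals $U$ and all $d>0$. Hence $\theta$ is light.

\begin{lemma}\label{lem-light}
Let $d>0$.
\begin{enumerate}[(a)]
\item If $\omega/\pi$ is irrational, then $\Sigma_k(\theta)\lesssim L^{dk}$ uniformly in $\theta$.
\item If $\omega=0$, there is an open set $\Theta_d$, containing all light angles, such that $\Sigma_k(\theta)\lesssim L^{dk}$ uniformly on each compact subset of $\Theta_d$.
\item If $\omega=0$ and $z_i\in\mathbb Q^2$ for all $i$, then $\theta$ is light unless $\pi_\theta z_w=\pi_\theta z_{w'}$ for two distinct words of the same length.
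\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from (i).

For (b), note that $\Sigma_{k+l}\le\Sigma_k\Sigma_l$ and that each $\Sigma_k$ is upper semicontinuous. Let $\Theta_d$ be the union over $k_0\ge1$ of the open sets $\{\Sigma_{k_0}\le L^{dk_0}\}$. It contains all light angles. On each of these sets $\Sigma_k\le L^{k_0}L^{dk}$ for all $k$, and a compact subset of $\Theta_d$ is covered by finitely many of them.

For (c) we follow an argument of Shmerkin and Solomyak, recorded in \cite{Hochman}. Rescale so that $z_i\in\mathbb Z^2$. For distinct $w,w'\in W_k$, the vector $L^{k-1}(z_w-z_{w'})$ is a nonzero integer vector of length $O(L^k)$. If the separation property in (ii) fails, then for every large $k$ there is such a vector $v_k$ with $|\pi_\theta v_k|\le L^{-3k}$.

For large $k$ we then have $|\det(v_k,v_{k+1})|<1$. So all these $v_k$ are integer multiples of one primitive vector $v$, and $|\pi_\theta v|\le L^{-3k}$ for every large $k$. Hence $\pi_\theta v=0$, and so $\pi_\theta z_w=\pi_\theta z_{w'}$ for the words defining $v_k$.
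\end{proof}

\begin{thebibliography}{99}

\bibitem{BaV} M. Bateman, A. Volberg, \emph{An estimate from below for the Buffon needle probability of the four-corner Cantor set}, Math. Res. Lett. 17 (2010).

\bibitem{BLV} M. Bond, I. {\L}aba, A. Volberg, \emph{Buffon's needle estimates for rational product Cantor sets}, Amer. J. Math. 136 (2014).

\bibitem{BLZ} M. Bond, I. {\L}aba, J. Zahl, \emph{Quantitative visibility estimates for unrectifiable sets in the plane}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem{BV} M. Bond, A. Volberg, \emph{Buffon's needle landing near Besicovitch irregular self-similar sets}, Indiana Univ. Math. J. 61 (2012).

\bibitem{CSS} A. Chang, P. Shmerkin, V. Suomala, \emph{Sharp Favard length of random Cantor sets}, arXiv:2512.17753.

\bibitem{Eroglu} K. I. Ero\u{g}lu, \emph{On planar self-similar sets with a dense set of rotations}, Ann. Acad. Sci. Fenn. Math. 32 (2007).

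\bibitem{Falconer} K. J. Falconer, \emph{The geometry of fractal sets}, Cambridge University Press, 1986.

\bibitem{Hochman} M. Hochman, \emph{On self-similar sets with overlaps and inverse theorems for entropy}, Ann. of Math. 180 (2014).

\bibitem{HS} M. Hochman, P. Shmerkin, \emph{Local entropy averages and projections of fractal measures}, Ann. of Math. 175 (2012).

\bibitem{Hutchinson} J. E. Hutchinson, \emph{Fractals and self-similarity}, Indiana Univ. Math. J. 30 (1981).

\bibitem{JMMR} K. Jia, L. Mangiapanello, C. Marshall, V. Risner, \emph{Nearly sharp uniform projection bounds and superlinear Vitushkin inequalities for deterministic self-similar sets}, arXiv:2610.22908.

\bibitem{Kaufman} R. Kaufman, \emph{On Bernoulli convolutions}, Contemp. Math. 26 (1984).

\bibitem{Kenyon} R. Kenyon, \emph{Projecting the one-dimensional Sierpinski gasket}, Israel J. Math. 97 (1997).

\bibitem{LMT} I. {\L}aba, A. McDonald, K. Taylor, \emph{Favard length and generalized projections}, arXiv:2607.28793.

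\bibitem{LW} J. C. Lagarias, Y. Wang, \emph{Tiling the line with translates of one tile}, Invent. Math. 124 (1996).

\bibitem{Marshall} C. Marshall, \emph{Improved power laws for the Favard length problem in all dimensions}, arXiv:2509.02882.

\bibitem{Marstrand} J. M. Marstrand, \emph{Some fundamental geometrical properties of plane sets of fractional dimensions}, Proc. London Math. Soc. 4 (1954).

\bibitem{Mattila82} P. Mattila, \emph{On the structure of self-similar fractals}, Ann. Acad. Sci. Fenn. Ser. A I Math. 7 (1982).

\bibitem{Mattila90} P. Mattila, \emph{Orthogonal projections, Riesz capacities, and Minkowski content}, Indiana Univ. Math. J. 39 (1990).

\bibitem{NPV} F. Nazarov, Y. Peres, A. Volberg, \emph{The power law for the Buffon needle probability of the four-corner Cantor set}, Algebra i Analiz 22 (2010).

\bibitem{PS} Y. Peres, B. Solomyak, \emph{How likely is Buffon's needle to fall near a planar Cantor set?}, Pacific J. Math. 204 (2002).

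\bibitem{Schief} A. Schief, \emph{Separation properties for self-similar sets}, Proc. Amer. Math. Soc. 122 (1994).

\bibitem{Shmerkin} P. Shmerkin, \emph{On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions}, Ann. of Math. 189 (2019).

\bibitem{SS} K. Simon, B. Solomyak, \emph{Visibility for self-similar sets of dimension one in the plane}, Real Anal. Exchange 32 (2006/07).

\bibitem{Tsujii} M. Tsujii, \emph{On the Fourier transforms of self-similar measures}, Dyn. Syst. 30 (2015).

\end{thebibliography}

\end{document}
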